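\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Re{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Stochastic nonlinear Schr\"odinger equations:\\
no blow-up via a truncated energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small{\bf Abstract.} Barbu, R\"ockner and Zhang showed that a large
non-conservative noise prevents, with high probability, the blow-up of
focusing mass-(super)critical Schr\"odinger equations in $H^1$. We give a
short proof of their theorem. If the potential energy is kept only where
the solution has large amplitude, then the square root of the resulting
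energy is a supermartingale until the solution leaves a large ball, and
Doob's inequality concludes. The argument treats spatially dependent and
independent noise together. In both cases it excludes blow-up on the whole
of $[0,\infty)$, outside an event whose probability decays like a power of
the noise strength.}
\end{quote}

\section{Introduction and main results.}

The object of this note is the equation
\begin{equation}\label{eq}
\begin{aligned}
 &i\,dX=\Delta X\,dt+|X|^{\alpha-1}X\,dt-i\mu X\,dt+iX\,dW,
   \qquad t>0,\ \xi\in\R^d,\\
 &X(0)=x\in H^1,
\end{aligned}
\end{equation}
in any dimension $d\ge1$, with
\begin{equation}\label{alpha}
 1+\frac4d\le\alpha<1+\frac4{(d-2)^+}.
\end{equation}
The noise and the potential $\mu$ are given by
\[
 W(t,\xi)=\sum_{j=1}^N\phi_j(\xi)\beta_j(t),\qquad
 \phi_j=\mu_je_j,\qquad \mu=\kappa\sum_{j=1}^N|\phi_j|^2 .
\]
Here $N<\infty$, $\mu_j\in\C$, the $e_j$ are real functions, and the
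$\beta_j$ are independent real Brownian motions with augmented filtration
$(\mathcal F_t)$. We allow $\kappa\in\{\frac12,1\}$. The value $\frac12$
makes the mass a martingale and is used in \cite{BRZ16}, while the arXiv
version of \cite{BRZ17} is written with $\kappa=1$. Put $p=\alpha+1$ and
$F(z)=|z|^{p-2}z$.

\begin{definition}
A continuous adapted $H^1$-valued process $X$ solves \eqref{eq} up to a
stopping time if, almost surely and up to that time,
\begin{equation}\label{weak}
 X(t)=x-\int_0^t\big(i\Delta X+iF(X)+\mu X\big)ds
      +\sum_{j=1}^N\int_0^t\phi_jX\,d\beta_j\quad\text{in }H^{-1}.
\end{equation}
\end{definition}

Without noise, \eqref{eq} has solutions that blow up \cite{G77}. In the
supercritical range, conservative noise (all $\Re\mu_j=0$) can even provoke
blow-up \cite{BD05}. Barbu, R\"ockner and Zhang \cite{BRZ17} found the
opposite effect in the non-conservative case
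\begin{equation}\label{nc}
 \Re\mu_1\neq0,
\end{equation}
under the following hypothesis.
\begin{itemize}
\item[(H)] For each $j$, $e_j=f_j+c_j$ with $c_j\in\R$ and a real
$f_j\in C_b^\infty$, and $\zeta(\xi)\partial^\gamma f_j(\xi)\to0$ as
$|\xi|\to\infty$ for $1\le|\gamma|\le3$. The weight $\zeta$ equals
$1+|\xi|^2$, multiplied by $(\ln(1+|\xi|^2))^2$ when $d=2$.
\end{itemize}
Their main result \cite[Theorem 1.2]{BRZ17} states that the probability of
no blow-up on a given bounded interval $[0,T]$ tends to $1$ as
$c_1\to\infty$, and that $[0,T]$ may be replaced by $[0,\infty)$ if all
$f_j$ are constant. Both assertions are contained in the theorem below.

Fix a finite $r>p$ with $H^1\subset L^r$, which is possible by
\eqref{alpha}, and set
\[
 \theta=\frac2{p-2}-\frac2{r-2}>0,\qquad \nu=(c_1\Re\mu_1)^2 .
\]

\begin{theorem}\label{main}
Assume \eqref{alpha}, \eqref{nc} and {\rm(H)}, and keep all coefficients
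except $c_1$ fixed. There are constants $c_*,C_*$ such that, for all
$c_1\ge c_*$ and $x\in H^1$, with probability at least
\[
 1-C_*|x|_{H^1}\,c_1^{-\theta}
\]
the solution of \eqref{eq} exists on $[0,\infty)$ and satisfies
$|X(t)|_{H^1}\le c_1^\theta e^{-\nu t/16}$ for all $t\ge0$. In particular,
for every $x\in H^1$,
\[
 \P\big(X\text{ has no blow-up on }[0,\infty)\big)\to1
 \quad\text{as }c_1\to\infty .
\]
\end{theorem}

\begin{remark}
To our knowledge, the conclusion on $[0,\infty)$ and the rate are new for
spatially dependent noise. For $d\ge3$ one can take $r=\frac{2d}{d-2}$,
which gives $\theta=\frac2{\alpha-1}-\frac{d-2}2$. The probability is in
general smaller than $1$, see \cite[Proposition 3.1]{BRZ17}.
\end{remark}

The proof in \cite{BRZ17} rescales the equation twice, runs a contraction
argument with Strichartz estimates for a random perturbation of the
Laplacian, and then estimates exponentials of Brownian motions and their
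spatial gradients. If $f_1$ is not constant, the perturbation depends on
$c_1$, so this route requires control of the Strichartz constant as
$c_1\to\infty$. The later results of \cite{HRZ19} on scattering and of
\cite{SZZ25} on critical exponents also use rescaling and contraction, and
their no blow-up statements concern spatially independent noise.

Our proof has none of these steps. Dispersion enters only through the
existence of the local solution for each fixed $c_1$, which is needed to
state the theorem. We use instead the classical fact that noise can turn a
concave function of the norm into a supermartingale \cite{Kh12,AMR08}.
Brze\'zniak, Ferrario, Maurelli and Zanella \cite{BFMZ} applied it to
Schr\"odinger equations with superlinear noise in $H^s(\mathbb T^d)$,
$s>d/2$, where the solution is bounded. In $H^1$ with $d\ge2$ the two obvious
functionals fail: the drift of $|X|_{H^1}^2$ is not controlled by the $H^1$
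norm, and the Hamiltonian is not positive on large balls.

The remedy is to split $F$ into a Lipschitz part and a part supported at
large amplitudes, as in Kato's local theory \cite{K87}, and to put only the
second part into the energy. The energy is then comparable to
$|u|_{H^1}^2$ on a large ball, and only the Lipschitz part can change it
along the deterministic flow. This use of the splitting is the one new
ingredient.

Section \ref{prel} introduces the truncated energy, and Section \ref{proof}
proves Theorem \ref{main}. The It\^o formula for the truncated energy is
justified in the Appendix.

\section{Preliminaries.}\label{prel}

We identify $\C$ with $\R^2$ and take derivatives in the real sense. We
write $|\cdot|_q$ for the $L^q$ norm, and
\[
 (u,v)=\Re\int u\cdot\bar v\,d\xi,\qquad
 \langle u,v\rangle=(u,v)+(\nabla u,\nabla v),\qquad
 \|u\|=|u|_{H^1}=\langle u,u\rangle^{1/2}.
\]
The only fact about \eqref{eq} that we quote is its local solvability.

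\begin{theorem}\label{local}
Assume \eqref{alpha} and {\rm(H)}. For each $x\in H^1$, equation \eqref{eq}
has a unique maximal solution $X$, with lifetime $\tau^*\in(0,\infty]$, whose
paths lie in $C([0,\tau^*);H^1)\cap L^2_{\rm loc}([0,\tau^*);W^{1,p})$.
Almost surely on $\{\tau^*<\infty\}$, one has
$\sup_{t<\tau^*}\|X(t)\|=\infty$.
\end{theorem}

For decaying $e_j$ this is \cite[Theorem 2.1]{BRZ16}, and the extension to
(H) is the setting of \cite{BRZ17}. Independently of \cite{BRZ17}, the
statement is a special case of \cite[Theorem 3.8]{SW26}, applied to the mild
form of the equation for $\bar X$. These references give the exponent
$\frac{4p}{d(p-2)}>2$ in time. Blow-up on $[0,T]$ means that $\tau^*\le T$.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on
$[2,\infty)$. For $K>0$ and $z\in\C$ let
\[
 g(z)=\chi(|z|/K)F(z),\qquad h=F-g,\qquad
 G(z)=\int_0^{|z|}\chi(s/K)s^{p-1}ds .
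\]
Then $G\ge0$ has gradient $g$, and $h$ is $C^1$. Since $g$ vanishes for
$|z|\le K$ and $h$ vanishes for $|z|\ge2K$,
\begin{equation}\label{point}
\begin{gathered}
 G(z)+|z||g(z)|+|z|^2|Dg(z)|\le C|z|^p\,1_{\{|z|\ge K\}}\le CK^{p-r}|z|^r,\\
 |Dh(z)|\le CK^{p-2},
\end{gathered}
\end{equation}
with $C$ independent of $K$. The \emph{truncated energy} is
\[
 \Phi(u)=\frac12\|u\|^2-\int G(u)\,d\xi,\qquad u\in H^1 .
\]
Its derivatives are
\[
 \Phi'(u)v=\langle u,v\rangle-(g(u),v),\qquad
 \Phi''(u)(v,v)=\|v\|^2-(Dg(u)v,v).
\]

For $R>\|x\|$ let $\tau=\inf\{t<\tau^*:\|X(t)\|\ge R\}$, with
$\inf\emptyset=\infty$. By Theorem \ref{local}, $\tau<\tau^*$ whenever
$\tau^*<\infty$. Thus $X(t\wedge\tau)$ is defined for all $t\ge0$, and
$\tau=\infty$ implies $\tau^*=\infty$.

\begin{lemma}\label{ito}
Almost surely, for all $t\ge0$,
\[
 \Phi(X(t\wedge\tau))=\Phi(x)+\int_0^{t\wedge\tau}b(X)\,ds
   +\sum_{j=1}^N\int_0^{t\wedge\tau}\sigma_j(X)\,d\beta_j,
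\]
where $\sigma_j(u)=\Phi'(u)(\phi_ju)$ and
\[
 b(u)=(\nabla h(u),i\nabla u)-\Phi'(u)(\mu u)
      +\frac12\sum_{j=1}^N\Phi''(u)(\phi_ju,\phi_ju).
\]
\end{lemma}

This is It\^o's formula, in which the Schr\"odinger part of the equation
contributes only the first term of $b$. The proof is in the Appendix.

\section{Proof of the main results.}\label{proof}

Write $c=c_1$. For $\delta\in(0,1)$ and $c\ge1/\delta$ we choose
\begin{equation}\label{KR}
 K=(\delta c^2)^{1/(p-2)},\qquad R=\delta^{1/(p-2)}c^\theta,
\end{equation}
so that $K^{p-2}=\delta c^2$ and $K^{p-r}R^{r-2}=\delta$. In this section
$C$ and the constants in $O(\cdot)$ do not depend on $c$, $\delta$, $u$ or
$x$.

\begin{lemma}\label{lyap}
If $\delta$ is small enough, then for all $c\ge1/\delta$ and $\|u\|\le R$,
\[
 \tfrac14\|u\|^2\le\Phi(u)\le\tfrac12\|u\|^2,\qquad
 b(u)\le\frac\nu8\,\Phi(u),\qquad
 |\sigma_1(u)|\ge\sqrt\nu\,\Phi(u).
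\]
Moreover, $|b(u)|+\sum_j|\sigma_j(u)|\le Cc^2\Phi(u)$.
\end{lemma}

\noindent{\it Proof.} By \eqref{point} and Sobolev's inequality,
\begin{equation}\label{small}
 \int\big(G(u)+|u||g(u)|+|u|^2|Dg(u)|\big)d\xi
 \le CK^{p-r}\|u\|^r\le C\delta\|u\|^2 .
\end{equation}
This gives the bounds on $\Phi$ for small $\delta$. Also by \eqref{point},
\[
 |(\nabla h(u),i\nabla u)|\le C\delta c^2\|u\|^2 .
\]
In the norm of $W^{1,\infty}$, and hence as multipliers on $H^1$,
\[
 \phi_1=c\mu_1+O(1),\qquad \phi_j=O(1)\ \ (j\ge2),\qquad
 \mu=\kappa|\mu_1|^2c^2+O(c).
\]
Insert these expansions into $b$ and $\sigma_j$, and estimate the terms
containing $g$ or $Dg$ by \eqref{small}. Since $1\le\delta c$, we obtain
\begin{align*}
 b(u)&=\big[(\tfrac12-\kappa)|\mu_1|^2+O(\delta)\big]\,c^2\|u\|^2,\\
 \sigma_1(u)&=\big[\Re\mu_1+O(\delta)\big]\,c\,\|u\|^2,
\end{align*}
and $\sigma_j(u)=O(1)\|u\|^2$ for $j\ge2$. As $\kappa\ge\frac12$ and
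$\Re\mu_1\ne0$, for small $\delta$ we have $b(u)\le\frac\nu{32}\|u\|^2$ and
$|\sigma_1(u)|\ge\frac12\sqrt\nu\,\|u\|^2$. The remaining claims now follow
from the bounds on $\Phi$. \hfill$\square$

\bigskip
\noindent{\it Proof of Theorem \ref{main}.} Fix $\delta$ as in Lemma
\ref{lyap}, and put $c_*=1/\delta$ and $C_*=\sqrt2\,\delta^{-1/(p-2)}$. Then
$C_*\|x\|c^{-\theta}=\sqrt2\|x\|/R$, so we may assume $\|x\|<R$.

Let $Y(t)=\Phi(X(t\wedge\tau))$. For $t\le\tau$ set $B=b(X)/Y$ and
$S_j=\sigma_j(X)/Y$, with $0/0=0$, and for $t>\tau$ set $B=S_j=0$. By Lemmas
\ref{ito} and \ref{lyap}, $B$ and $S=(S_1,\dots,S_N)$ are bounded and
$dY=Y(B\,dt+S\cdot d\beta)$. Solving this linear equation gives
\[
 \sqrt{Y(t)}=\sqrt{\Phi(x)}\;Z(t)\,
 \exp\int_0^t\Big(\frac B2-\frac{|S|^2}8\Big)ds,
\]
where
\[
 Z(t)=\exp\Big(\frac12\int_0^tS\cdot d\beta-\frac18\int_0^t|S|^2ds\Big)
\]
is a positive martingale with $Z(0)=1$. If $x=0$, then $Y\equiv0$ and there
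is nothing left to prove. Otherwise $Y$ never vanishes, so Lemma \ref{lyap}
gives $B\le\nu/8$ and $|S|^2\ge\nu$ on $[0,\tau]$. Hence
\begin{equation}\label{decay}
 \|X(t\wedge\tau)\|\le2\sqrt{Y(t)}
 \le\sqrt2\,\|x\|\,Z(t)\,e^{-\nu(t\wedge\tau)/16},\qquad t\ge0 .
\end{equation}
By Doob's maximal inequality, the event
$\{\sqrt2\|x\|\sup_{t\ge0}Z(t)<R\}$ has probability at least
$1-\sqrt2\|x\|/R$. On this event \eqref{decay} shows that $\|X\|$ never
reaches $R$. Therefore $\tau=\tau^*=\infty$, and
$\|X(t)\|\le Re^{-\nu t/16}\le c^\theta e^{-\nu t/16}$ for all $t\ge0$.
\hfill$\square$

\section{Appendix.}

We prove Lemma \ref{ito} by mollification, as is usual for energy identities
(compare \cite{BD03} and \cite[Theorem 3.1]{BRZ16}). Constants may now depend
on $c_1$, $K$ and $R$.

\medskip
\noindent{\it Proof of Lemma \ref{ito}.} Let $J_n$ be convolution with a
standard nonnegative mollifier at scale $1/n$. It maps $H^{-1}$ boundedly
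into every $H^k$. On $L^q$ and $W^{1,q}$, $1\le q<\infty$, it is a
contraction and converges strongly to the identity. Put $X_n=J_nX$ and
$w_n=J_nF(X)-F(X_n)$. By \eqref{weak}, up to time $\tau$ we have, in $H^1$,
\[
 dX_n=\big[-i(\Delta X_n+F(X_n))-iw_n-J_n(\mu X)\big]dt
      +\sum_jJ_n(\phi_jX)\,d\beta_j .
\]
With $\epsilon=\min(1,p-2)$,
\[
 |Dg(z)-Dg(z')|\le C(|z|+|z'|)^{p-2-\epsilon}|z-z'|^\epsilon .
\]
Since $H^1\subset L^p$, it follows that $\Phi$ is $C^2$ on $H^1$, with
derivatives that are bounded and uniformly continuous on bounded sets. So
the Hilbert space It\^o formula \cite[Theorem 4.32]{DZ14} applies to
$\Phi(X_n)$.

Let $v=X_n(s)$ and $A=\Delta v+F(v)$. Then
$\Phi'(v)=(v+h(v)-A,\,\cdot\,)$. We have $(A,iA)=(v,i\Delta v)=0$. Also
$(v+h(v),iF(v))=0$, because $h(z)$ and $F(z)$ are real multiples of $z$. Thus
\[
 \Phi'(v)(-iA)=(h(v),-i\Delta v)=(\nabla h(v),i\nabla v),
\]
and It\^o's formula reads
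\[
 \Phi(X_n(t\wedge\tau))=\Phi(J_nx)
 +\int_0^{t\wedge\tau}\big[b^n-\Phi'(X_n)(iw_n)\big]ds
 +\sum_j\int_0^{t\wedge\tau}\sigma_j^n\,d\beta_j .
\]
Here $b^n$ and $\sigma_j^n$ arise from $b(X)$ and $\sigma_j(X)$ on replacing
$X$, $\mu X$ and $\phi_jX$ by their images under $J_n$. They are uniformly
bounded for $s\le\tau$, and they converge pointwise to $b(X)$ and
$\sigma_j(X)$; for the first term of $b$ we use that $Dh$ is bounded and
continuous. Their integrals therefore converge in $L^2(\Omega)$.

It remains to remove the term with $w_n$. Let $p'=p/(p-1)$. Since $DF$ is
continuous and $|DF(z)|\le C|z|^{p-2}$, H\"older's inequality shows that
$F:W^{1,p}\to W^{1,p'}$ is continuous and
\[
 |F(v)|_{W^{1,p'}}\le C|v|_p^{p-2}|v|_{W^{1,p}} .
\]
So for almost every $s\le\tau$ we have $w_n\to0$ in $W^{1,p'}$ and
$|w_n|_{W^{1,p'}}\le C|X|_{W^{1,p}}$. Furthermore $|g|\le|F|$, and
$W^{1,p'}\subset L^2$ because $\frac1p>\frac12-\frac1d$. Hence
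\begin{align*}
 |\Phi'(X_n)(iw_n)|
 &\le C|X_n|_{W^{1,p}}|w_n|_{W^{1,p'}}+|F(X_n)|_2|w_n|_2\\
 &\le C|X|_{W^{1,p}}|w_n|_{W^{1,p'}} .
\end{align*}
The last expression tends to $0$ and is at most $C|X|_{W^{1,p}}^2$, which is
almost surely integrable on $[0,t\wedge\tau]$ by Theorem \ref{local}.
Dominated convergence gives the formula for each $t$, and continuity gives
it for all $t$ at once. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AMR08} J. A. D. Appleby, X. Mao, A. Rodkina, Stabilization and
destabilization of nonlinear differential equations by noise, {\it IEEE
Trans. Automat. Control} 53 (2008), 683--691.

\bibitem{BRZ16} V. Barbu, M. R\"ockner, D. Zhang, Stochastic nonlinear
Schr\"odinger equations, {\it Nonlinear Anal.} 136 (2016), 168--194.
Numbering as in arXiv:1404.5039.

\bibitem{BRZ17} V. Barbu, M. R\"ockner, D. Zhang, Stochastic nonlinear
Schr\"odinger equations: no blow-up in the non-conservative case, {\it J.
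Differential Equations} 263 (2017), 7919--7940. Numbering as in
arXiv:1409.4007.

\bibitem{BD03} A. de Bouard, A. Debussche, The stochastic nonlinear
Schr\"odinger equation in $H^1$, {\it Stochastic Anal. Appl.} 21 (2003),
97--126.

\bibitem{BD05} A. de Bouard, A. Debussche, Blow-up for the stochastic
nonlinear Schr\"odinger equation with multiplicative noise, {\it Ann.
Probab.} 33 (2005), 1078--1110.

\bibitem{BFMZ} Z. Brze\'zniak, B. Ferrario, M. Maurelli, M. Zanella, Global
well posedness and ergodic results in regular Sobolev spaces for the
nonlinear Schr\"odinger equation with multiplicative noise and arbitrary
power of the nonlinearity, arXiv:2406.19214.

\bibitem{DZ14} G. Da Prato, J. Zabczyk, {\it Stochastic Equations in
Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{G77} R. T. Glassey, On the blowing up of solutions to the Cauchy
problem for nonlinear Schr\"odinger equations, {\it J. Math. Phys.} 18
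(1977), 1794--1797.

\bibitem{HRZ19} S. Herr, M. R\"ockner, D. Zhang, Scattering for stochastic
nonlinear Schr\"odinger equations, {\it Comm. Math. Phys.} 368 (2019),
843--884.

\bibitem{K87} T. Kato, On nonlinear Schr\"odinger equations, {\it Ann. Inst.
H. Poincar\'e Phys. Th\'eor.} 46 (1987), 113--129.

\bibitem{Kh12} R. Khasminskii, {\it Stochastic Stability of Differential
Equations}, 2nd ed., Springer, 2012.

\bibitem{SW26} M. Sauerbrey, J. van Winden, The Schr\"odinger equation with
fluctuating nonlinearity in the energy space, arXiv:2609.10417.

\bibitem{SZZ25} M. Spitz, D. Zhang, Z. Zhao, Regularization by noise for the
energy- and mass-critical nonlinear Schr\"odinger equations,
arXiv:2505.05421.

\end{thebibliography}

\end{document}
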